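\documentclass[aps,preprint,amsmath,amssymb,nofootinbib]{revtex4}
\def\be{\begin{eqnarray}}
\def\ed{\end{eqnarray}}
\def\non{\nonumber}
\def\la{\langle}
\def\ra{\rangle}
\def\epe{\varepsilon'/\varepsilon}

\begin{document}

\title{\Large \bf Direct CP violation in kaon decays and the $t$-$d$-$W'$ coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A $W'$ boson with a right-handed $t$-$d$ coupling $g'_2$ was constrained by Chen,
Law and Li through a box diagram in $B\to\pi K$, giving $m_{W'}/g'_2\gtrsim0.28$~TeV.
We show that in a renormalizable gauge theory without extra quarks the same
four-quark operator arises at tree level from scalar exchange, and cannot be
decoupled. For any number of scalar multiplets in any representations, tree-level
unitarity bounds its coefficient from below, $C_{W'}\ge g_2'^2m_t^2/(16\pi m_{W'}^2)$.
In the absence of new left-handed flavor violation the operator lowers $\epe$. The
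data then require $m_{W'}/g'_2>0.82$~TeV, or $0.97$~TeV when electroweak symmetry is
broken by doublets and bidoublets, compared with $0.43$--$0.55$~TeV from the direct
search by ATLAS. The two limits become $0.51$ and $0.59$~TeV if isospin breaking is
left out of the central standard model prediction. We also obtain the finite,
gauge-independent box amplitude for models with a heavy singlet quark. Finally, we
estimate that the $W'$ can change the branching ratio for $B^-\to\pi^-\bar K^0$ by
at most $2\%$.
\end{abstract}

\maketitle

The final Tevatron result for the forward-backward asymmetry (FBA) in top-pair
production \cite{Tevatron}, and the world average for direct CP violation in
$K\to\pi\pi$ (see Ref.~\cite{BBLS}), are
\be
A^{t\bar t}&=&0.128\pm0.025\ \ [0.095\pm0.007]\,,\non\\
\epe&=&(16.6\pm2.3)\times10^{-4}\ \ [(13.9\pm5.2)\times10^{-4}]\,,
\label{eq:data}
\ed
where the standard model (SM) predictions \cite{CFM,ABB} are given in square
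brackets. The large FBA reported in 2011 has subsided. The flavor-changing
mediators proposed to explain it \cite{JMPW,CKY,BKY1,BKY2,JPW} remain standard
examples of new physics coupled to the right-handed top quark, and one would like
to know how large their couplings can be.

For a $W'$ with a $t$-$d$ coupling $g'_2$, Chen, Law and Li (CLL) \cite{CLL} pointed
out that a $W$--$W'$ box contributes to $B\to\pi K$. They excluded
$g'_2\gtrsim2.5$ for $m_{W'}\lesssim700$~GeV. The reach of these decays is limited
by hadronic uncertainties \cite{BSZ}, and later constraints have come from atomic
parity violation \cite{GKTZ} and from the LHC \cite{CMS,ATLAS,BSZ}. It is also known
that chiral gauge couplings of this type need additional Higgs fields \cite{KOY}.
Babu, Julio and Zhang \cite{BJZ} derived the relevant sum rule, noted that the
scalar it calls for mediates flavor-changing neutral currents, and assumed that
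this scalar is heavy enough to be harmless. In the minimal left-right model, where
the potential is known explicitly, perturbativity limits how heavy such a scalar
can be \cite{ZAJM,MNN}. Hochberg and Nir \cite{HN} used $\epe$ to test a light
scalar doublet proposed for the FBA, through a box diagram.

In this paper we prove a lower bound on the scalar-exchange amplitude that does not
depend on the gauge group, the scalar representations or the form of the potential.
It involves only $g'_2$ and $m_{W'}$. We then apply it to $\epe$, where the relevant
matrix elements are known from lattice QCD.

We use the interaction and the Wilson coefficient of Ref.~\cite{CLL},
\be
{\cal L}&=&\frac{g'_2}{\sqrt2}\,\bar t\gamma^\mu P_Rd\;W'^+_\mu+{\rm h.c.}\,,
\label{eq:L}\\
{\cal L}_{\rm eff}&=&\frac{2C_{W'}}{v^2}\sum_{i,j}V^*_{ti}V_{tj}\,
(\bar d_{iL}d_R)(\bar d_Rd_{jL})\,,
\label{eq:Leff}
\ed
where $d_i=d,s,b$, each bracket is a color singlet, and $v=2m_W/g=246$~GeV. The
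masses of the down-type quarks are neglected. Our assumptions are the following.
\begin{enumerate}
\item[(i)] The $W$ and $W'$ are mass eigenstates of a renormalizable gauge theory,
expanded about a local minimum of its potential. The physical scalars lie at or
above the weak scale.
\item[(ii)] There are only the six known quarks. As in Ref.~\cite{CLL}, the $W$ couples
only to left-handed quarks and the $W'$ only to right-handed ones.
\item[(iii)] The quartic scalar couplings satisfy the usual condition of tree-level
unitarity \cite{LQT}, $|{\rm Re}\,a_0|\le1/2$. That is, their matrix $\Lambda$
between normalized two-scalar states has no eigenvalue above $8\pi$ in modulus.
\item[(iv)] There is no new left-handed flavor violation: the scalars couple $d_R$
only to the combination $\sum_iV^*_{ti}\bar d_{iL}$, the weak partner of the top.
\end{enumerate}
Assumption (iv) is automatic when a single scalar multiplet couples to $(t,d)_R$,
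because its Yukawa coupling is then the one that gives the top its mass. We shall
show that under (i)--(iv), tree-level scalar exchange generates
Eq.~(\ref{eq:Leff}) with
\be
C_{W'}\ \ge\ \frac{g_2'^2\,m_t^2}{16\pi\,m^2_{W'}}\,.
\label{eq:main}
\ed

To derive this, collect all scalars in a real vector $\phi$ with vacuum expectation
value (VEV) $\phi_0$ and mass-squared matrix ${\cal M}\ge0$. Write the covariant
derivative as
$D_\mu=\partial_\mu-i(W^+_\mu T+W'^+_\mu X+{\rm h.c.})+\ldots$, with the gauge
couplings absorbed in the generators. The Yukawa interaction is
$-\bar q_LY(\phi)q_R+{\rm h.c.}$, where $Y$ is linear in $\phi$ and
$\hat m=Y(\phi_0)$ is the quark mass matrix. For any generator $K$, acting as
$K_{L,R}$ on the quarks, gauge invariance requires
\be
Y(K\phi)=K_LY(\phi)-Y(\phi)K_R\,.
\label{eq:ward}
\ed
By (ii), $T_R=X_L=0$. Applying Eq.~(\ref{eq:ward}) twice therefore gives
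\be
Y(T^\dagger X\phi_0)=Y(XT^\dagger\phi_0)=-T_L^\dagger\,\hat m\,X_R\,.
\label{eq:twice}
\ed
Denote the scalar coupling to $\bar d_{iL}d_R$ by $y_i^T\phi$, and define the complex
direction in field space
\be
w=\frac{(T^\dagger X+XT^\dagger)\,\phi_0}{2m_Wm_{W'}}\,.
\label{eq:w}
\ed
Since $X_R|d\ra=(g'_2/\sqrt2)|t\ra$ and
$T_L^\dagger|t\ra=(g/\sqrt2)\sum_iV^*_{ti}|d_i\ra$, Eq.~(\ref{eq:twice}) becomes
\be
y_i^Tw=-\frac{g'_2\,m_t}{v\,m_{W'}}\,V^*_{ti}\,.
\label{eq:sum}
\ed
This is a form of the sum rule in Ref.~\cite{BJZ}. It says that some scalars must
couple to $\bar d_{iL}d_R$ with a strength set by the top mass.

For massless down-type quarks, Eq.~(\ref{eq:ward}) also gives $y_i^TK\phi_0=0$ for
every $K$. The Goldstone bosons thus decouple from $\bar d_{iL}d_R$, and ${\cal M}$
can be inverted on the remaining fields. Integrating them out yields
\be
{\cal L}_{\rm eff}=\sum_{i,j}\big(y_i^T{\cal M}^{-1}y_j^*\big)
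(\bar d_{iL}d_R)(\bar d_Rd_{jL})
+\Big[\frac12\sum_{i,j}\big(y_i^T{\cal M}^{-1}y_j\big)
(\bar d_{iL}d_R)(\bar d_{jL}d_R)+{\rm h.c.}\Big].
\label{eq:tree}
\ed
With (iv) we have $y_i=V^*_{ti}y$, so the first term is Eq.~(\ref{eq:Leff}) with
$2C_{W'}/v^2=y^T{\cal M}^{-1}y^*$. The Cauchy--Schwarz inequality
$|y^Tw|^2\le(y^T{\cal M}^{-1}y^*)(w^\dagger{\cal M}w)$ and Eq.~(\ref{eq:sum}) then give
\be
C_{W'}\ge\frac{g_2'^2\,m_t^2}{2\kappa\,m^2_{W'}}\,,\qquad
\kappa\equiv w^\dagger{\cal M}w\,.
\label{eq:CS}
\ed
Without (iv), the same step bounds the Hermitian matrix $y_i^T{\cal M}^{-1}y^*_j$ from
below by the corresponding multiple of $V^*_{ti}V_{tj}$. Its $sd$ element could then
be canceled by tuning additional flavor-violating couplings.

The scalars can be decoupled only by making the dimensionless number $\kappa$ large.
In Appendix~\ref{app:A} we prove that
\be
\kappa\le8\pi\,,
\label{eq:k1}
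\ed
whatever the bilinear and trilinear terms in the potential may be. No expansion in
$v/m_{W'}$ is needed. This completes the derivation of Eq.~(\ref{eq:main}). If $T$
belongs to $SU(2)_L$, $X$ commutes with $SU(2)_L$, and only $SU(2)_L$ singlets and
doublets have VEVs, the bound sharpens to
\be
\kappa\le4\sqrt2\,\pi\,(1+r_D)\,,
\label{eq:k2}
\ed
where $r_D$ is the fraction of $m^2_{W'}$ supplied by the doublets. For ordinary
doublets and bidoublets of $SU(2)_L\times SU(2)'$, with $(t,d)_R$ an $SU(2)'$ doublet,
$r_D\le g_2'^2v^2/(4m^2_{W'})$.

Equation~(\ref{eq:k2}) is close to the best possible. Take an $SU(2)'$ doublet $\chi$
with $|\la\chi\ra|=v'\gg v$ and a bidoublet $\Phi$. Let $\alpha|\Phi^\dagger\chi|^2$ be
the only large quartic term. One $SU(2)_L$ doublet in $\Phi$ is the SM Higgs field.
The other has $m_H^2=\alpha v'^2$ and couples to $d_R$ with the top Yukawa coupling.
Since $m^2_{W'}=g_2'^2v'^2/2$, Eq.~(\ref{eq:CS}) is an equality with $\kappa=\alpha$.
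The nonzero eigenvalues of $\Lambda$ are $\pm\alpha$, $\pm\sqrt2\alpha$ and $2\alpha$, in
the channels $\chi\Phi$, $\chi\chi^\dagger\leftrightarrow\Phi\Phi^\dagger$ and
$\chi\Phi^\dagger$ respectively. Hence $\kappa=4\pi$ is attained, and the constant in
Eq.~(\ref{eq:k2}) cannot be lowered by more than a factor $\sqrt2$.

We now turn to the box diagram, and relax (ii) by allowing additional quarks of
charge $2/3$. Let $u_a$ run over the top and these quarks. Their $W$ and $W'$
couplings are those of the top multiplied by $U_a$ and $R_a$, with $U_t=R_t=1$. In
Eqs.~(\ref{eq:sum}) and (\ref{eq:CS}), $m_t$ is then replaced by $|m_{LR}|$ up to a
phase, where $m_{LR}=\sum_aU_a^*m_aR_a$. In unitary gauge the box is
(Appendix~\ref{app:B})
\be
C^{\rm box}_{W'}&=&\frac{g_2'^2}{32\pi^2m^2_{W'}}\int_0^\infty\!x\,dx\,|F(x)|^2
\left[1+\frac{3m_W^2m^2_{W'}}{(x+m_W^2)(x+m^2_{W'})}\right],\non\\
F(x)&=&\sum_a\frac{U_a^*m_aR_a}{x+m_a^2}\,.
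\label{eq:box}
\ed
The integrand is nonnegative, so the box has the same sign as the tree amplitude.

If $m_{LR}\neq0$, the integral diverges logarithmically. The finite value found in
Feynman gauge is therefore not physical by itself, as is familiar from left-right
models \cite{BLP}. When there is one heavy doublet, it cuts off the divergence at
$m_H^2=2\kappa m^2_{W'}/g_2'^2$. Keeping only the logarithm from the box, we obtain
the estimate
\be
C_{W'}\simeq\frac{g_2'^2m_t^2}{2m^2_{W'}}
\left[\frac1\kappa+\frac1{16\pi^2}\ln\frac{m_H^2}{m_t^2}\right].
\label{eq:LL}
\ed
The bracket decreases with $\kappa$ throughout the range allowed by
Eq.~(\ref{eq:k2}), so its minimum is at the largest $\kappa$.

If $m_{LR}=0$, no tree amplitude is required, and the box is finite and gauge
independent. This happens when the top mass comes from mixing with a singlet
quark $t'$, the completion used in Ref.~\cite{GKTZ}. Then
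$F=m_t[(x+m_t^2)^{-1}-(x+m_{t'}^2)^{-1}]$. Dropping the positive second term in the
bracket of Eq.~(\ref{eq:box}) and integrating, we find
\be
C^{\rm box}_{W'}\ge\frac{g_2'^2m_t^2}{32\pi^2m^2_{W'}}
\left[\frac{m^2_{t'}+m_t^2}{m^2_{t'}-m_t^2}\ln\frac{m^2_{t'}}{m_t^2}-2\right].
\label{eq:seesaw}
\ed
The bracket increases with $m_{t'}$ and equals $2.28$ at $m_{t'}=1.3$~TeV.

Equation~(\ref{eq:Leff}) contains an $s\to d$ transition with the known phase of
$\lambda_t=V^*_{ts}V_{td}$. After a Fierz transformation,
\be
(\bar s_Ld_R)(\bar d_Rd_L)=-Q^{(8)}-\frac16Q^{(1)}\,,
\ed
where $Q^{(1)}=(\bar s_L\gamma_\mu d_L)(\bar d_R\gamma^\mu d_R)$ and $Q^{(8)}$ is the
same operator with $T^A\otimes T^A$ inserted in color space. These operators have a
large $\Delta I=3/2$ component, whose effect on $\epe$ is enhanced by
${\rm Re}A_0/{\rm Re}A_2\simeq22$. For ${\cal L}_{\rm eff}=c_1Q^{(1)}+c_8Q^{(8)}$ at
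$\mu=160$~GeV, the next-to-leading-order formula of Ref.~\cite{ABBK} (Table~3 there),
based on lattice matrix elements, reads
\be
\delta(\epe)=(134.07\,{\rm Im}\,c_1+210.94\,{\rm Im}\,c_8)\times(1~{\rm TeV})^2\,.
\label{eq:master}
\ed
With the inputs of Table~\ref{tab:in} it follows that
\be
\delta(\epe)=-233\,\frac{2\,{\rm TeV}^2}{v^2}\,{\rm Im}\lambda_t\;C_{W'}
=-1.08\,C_{W'}\,.
\label{eq:eps}
\ed

The operator in Eq.~(\ref{eq:Leff}) is a product of two scalar densities. Apart from
small isoscalar penguin mixing, its coefficient runs in leading-order QCD like
$m_t^2(\mu)$ \cite{BMU}. Our bounds therefore hold at $\mu=160$~GeV with the top mass
taken at that scale. We neglect electroweak and Yukawa running.

The second term of Eq.~(\ref{eq:tree}) also contributes to $\epe$, but it contains
the $\Delta S=2$ operator $(\bar s_Ld_R)^2$ as well. Kaon mixing limits the coefficient
of that operator to about $2\times10^{-8}$~TeV$^{-2}$ \cite{UTfit}. Thus
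$|y^T{\cal M}^{-1}y|\lesssim10^{-4}$~TeV$^{-2}$, which is negligible in $\epe$. As usual
for indirect limits, we assume no cancellation against contributions governed by
independent parameters, such as $Z'$ penguins.

\begin{table}[hptb]
\caption{Inputs for the numerical limits.}\label{tab:in}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m_t(160~{\rm GeV})$ & $v$ & ${\rm Im}\lambda_t$ &
$10^4(\epe)_{\rm SM}$, set A & $10^4(\epe)_{\rm SM}$, set B\\ \hline
163 GeV & 246 GeV & $1.4\times10^{-4}$ & $13.9\pm5.2$ & $21.7\pm8.4$
\end{tabular}
\end{ruledtabular}
\end{table}

The main uncertainty is the SM value of $\epe$, for which we consider two inputs.
Set A combines the lattice matrix elements with isospin-breaking corrections
\cite{ABB}, and agrees with the chiral result $(14\pm5)\times10^{-4}$ \cite{CGPR}.
Set B is the RBC-UKQCD value \cite{RBC}, in which isospin breaking is counted only in
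the error. Adding errors in quadrature, the two-sided $95\%$ intervals are
\be
-8.4<10^4\,\delta(\epe)<13.8\ \ ({\rm A})\,,\qquad
-22.2<10^4\,\delta(\epe)<12.0\ \ ({\rm B})\,.
\label{eq:range}
\ed
Equation~(\ref{eq:eps}) then gives
\be
C_{W'}<7.8\times10^{-4}\ \ ({\rm A})\,,\qquad C_{W'}<2.1\times10^{-3}\ \ ({\rm B})\,.
\label{eq:Cmax}
\ed
For comparison, the limit of CLL corresponds to $C_{W'}\simeq6\times10^{-3}$. The
resulting limits on $m_{W'}/g'_2$ are listed in Table~\ref{tab:res}. An uncertainty of
$10\%$ in the coefficient of Eq.~(\ref{eq:eps}) moves them by $5\%$.

\begin{table}[hptb]
\caption{Lower limits on $m_{W'}/g'_2$ in TeV. The first two rows are tree-level
bounds under assumptions (i)--(iv). The third row is only a leading-logarithmic
estimate, with $\kappa=4\sqrt2\pi$.}\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{lccc}
Model & Eq. & Set A & Set B\\ \hline
Arbitrary scalar sector & (\ref{eq:main}) & 0.82 & 0.51\\
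Singlet, doublet and bidoublet VEVs & (\ref{eq:CS}), (\ref{eq:k2}) & 0.97 & 0.59\\
One heavy doublet, box included & (\ref{eq:LL}) & 1.3 & 0.8\\
Singlet quark, $m_{t'}\ge1.3$ TeV & (\ref{eq:seesaw}) & 0.50 & 0.31
\end{tabular}
\end{ruledtabular}
\end{table}

At $m_{W'}=700$~GeV the general bound with set A gives $g'_2<0.85$, in place of the
value $2.5$ from $B\to\pi K$. The point $g'_2=3$, $m_{W'}=700$~GeV proposed for the FBA
\cite{BKY2} would give $\delta(\epe)\le-1.0\times10^{-2}$. This is six times the
measured value and of the opposite sign. At our limit, the anomalous $Z$ coupling
studied in Ref.~\cite{GKTZ} is $g_2'^2m_t^2/(32\pi^2m^2_{W'})\simeq10^{-4}$ times a
logarithm, below the sensitivity of atomic parity violation.

In the normalization of Eq.~(\ref{eq:L}), ATLAS \cite{ATLAS} excludes
$m_{W'}<0.43$~TeV at $g'_2=1$ and $m_{W'}<1.10$~TeV at $g'_2=2$. CMS \cite{CMS}
excludes $m_{W'}<0.84$~TeV at $g'_2=2\sqrt2$. For these three couplings the first row
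of Table~\ref{tab:res} with set A gives $0.82$, $1.6$ and $2.3$~TeV. With set B the
first row is comparable to the ATLAS limits, and the second row still exceeds them.
In the singlet-quark case we improve on CLL, but not uniformly on ATLAS.

Two other collider constraints should be kept in mind. For a $W'$ of several TeV,
Eq.~(\ref{eq:L}) acts as a contact interaction in $t\bar t$ production. Global fits
\cite{SMEFiT} then reach $m_{W'}/g'_2\sim1$~TeV, and we do not claim to improve on
them in that regime. They do not apply to the sub-TeV masses considered in
Ref.~\cite{CLL}, for which we know of no dedicated Run~2 analysis. Searches for the
accompanying $Z'$ can also be strong in specific models, but they depend on its
mass \cite{BJZ}, which does not enter Eq.~(\ref{eq:main}).

Since the same $C_{W'}$ governs $b\to sd\bar d$, Eq.~(\ref{eq:Cmax}) limits the effect
on $B$ decays. For the most sensitive mode, $B^-\to\pi^-\bar K^0$, the factorized
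amplitude of Ref.~\cite{CLL} gives, to first order in $C_{W'}$,
\be
\left|\frac{\delta{\cal B}}{\cal B}\right|\le\frac{2\eta\,\zeta}{|P|}\,C_{W'}
\simeq23\,C_{W'}\,,\qquad
\zeta=\frac{f_Km_K^2}{m_s+m_d}\,\frac{m_B^2-m_\pi^2}{m_b}\,f_0^{B\pi}(0)\,.
\ed
Here we use their penguin amplitude $|P|=0.15$~GeV$^3$ and hadronic inputs, which give
$\zeta\simeq0.51$~GeV$^3$ for $m_b(2~{\rm GeV})\simeq5.0$~GeV. The factor $\eta\simeq3.35$
is the QCD enhancement between $160$ and $2$~GeV. Within factorization, the branching
ratio can thus change by at most $2\%$ (A) or $5\%$ (B). The experimental window
used by CLL is $9\%$.

The argument extends directly to two other cases. For several $W'$ bosons, replace
$X/m_{W'}$ by $\sum_n\gamma_nX_n/m_n$ with $\sum_n|\gamma_n|^2=1$. Optimizing the
$\gamma_n$ gives Eq.~(\ref{eq:main}) with $g_2'^2/m^2_{W'}$ replaced by
$\sum_n|g'_n|^2/m_n^2$.

For a complex neutral boson $Z'$ with a $t$-$u$ coupling \cite{JPW}, replace $d_R$ by
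$u_R$ and neglect $m_u$. The exchanged scalars are now charged, and the proof is
unchanged. The coefficients in Eq.~(\ref{eq:master}) become $-142.16$ and $-222.69$
\cite{ABBK}, so that $\delta(\epe)=+1.14\,C_{Z'}$. The upper ends of
Eq.~(\ref{eq:range}) then give $m_{Z'}/g'_2>0.66$~TeV (A) and $0.71$~TeV (B).

The limit does not extend to color-octet vectors. Their operator is
$(\bar s_LT^Ad_R)(\bar d_RT^Ad_L)=\frac16Q^{(8)}-\frac29Q^{(1)}$, and its two terms
nearly cancel in Eq.~(\ref{eq:master}).

In summary, gauge invariance ties the $t$-$d$-$W'$ coupling to flavor-changing scalar
exchange, and tree-level unitarity prevents this exchange from being switched off.
Under assumptions (i)--(iv) its coefficient obeys Eq.~(\ref{eq:main}) for every scalar
sector. With the isospin-corrected SM prediction for $\epe$, this requires
$m_{W'}/g'_2>0.82$~TeV, about three times the limit from $B\to\pi K$ and $1.5$--$1.9$
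times the ATLAS limits. A singlet quark can remove the tree amplitude, but it leaves
a finite box of the same sign. The limits will tighten as the SM calculation of
$\epe$ improves.

\begin{appendix}

\section{Derivation of the bounds on $\kappa$}\label{app:A}

The method is in the spirit of the Higgs mass bounds of Refs.~\cite{LQT,LW}. Expand
the potential about the vacuum,
\be
V(\phi_0+\varphi)=V(\phi_0)+\frac12\varphi^T{\cal M}\varphi+V_3(\varphi)+V_4(\varphi)\,,
\ed
with $V_n$ homogeneous of degree $n$. The Goldstone directions of the two bosons are
$e=iT\phi_0/m_W$ and $e'=iX\phi_0/m_{W'}$. Because $W$ and $W'$ are distinct complex
mass eigenstates, the vectors $e$, $e^*$, $e'$, $e'^*$ are orthonormal. Generators
acting on real fields satisfy $T^*=-T^\dagger$, so
\be
x=G\,e+G'e'+{\rm c.c.}=i\Theta\phi_0\,,\qquad
\Theta=\frac{G\,T}{m_W}+\frac{G'X}{m_{W'}}+{\rm h.c.}\,,
\ed
where $G$ and $G'$ are canonically normalized complex fields.

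Along the gauge orbit
\be
e^{i\tau\Theta}\phi_0=\phi_0+\tau x+\frac{\tau^2}{2}z+\ldots\,,\qquad
z=-\Theta^2\phi_0\,,
\ed
the potential is constant and its gradient vanishes. The gradient at orders $\tau$ and
$\tau^2$ gives ${\cal M}x=0$ and $\nabla V_3(x)=-\frac12{\cal M}z$. The potential at
order $\tau^4$ gives
\be
\frac18z^T{\cal M}z+\frac12z^T\nabla V_3(x)+V_4(x)=0\,.
\ed
Eliminating $V_3$, we obtain the exact identity
\be
V_4(x)=\frac18\,z^T{\cal M}z\,.
\label{eq:V4}
\ed

Now average Eq.~(\ref{eq:V4}) over the phases of $G$ and $G'$. The left side becomes
\be
\overline V_4=\lambda_1|G|^4+\lambda_2|G'|^4+\lambda_3|G|^2|G'|^2\,.
\ed
The right side becomes $\frac18\sum_nz_n^\dagger{\cal M}z_n$, where the $z_n$ are the
Fourier components of $z$ in the two phases. Every term is nonnegative since
${\cal M}\ge0$. By Eq.~(\ref{eq:w}), two of the components are $-2G^*G'w$ and its
conjugate. Therefore $\overline V_4\ge\kappa|G|^2|G'|^2$. Setting $G'=0$, $G=0$ and
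$|G|=|G'|$ in turn gives
\be
\lambda_1\ge0\,,\qquad\lambda_2\ge0\,,\qquad
\kappa\le\lambda_1+\lambda_2+\lambda_3\,.
\label{eq:lam}
\ed

Between the states $|A\ra=|GG^*\ra$ and $|B\ra=|G'G'^*\ra$, the quartic matrix has the
elements
\be
\la A|\Lambda|A\ra=4\lambda_1\,,\qquad\la B|\Lambda|B\ra=4\lambda_2\,,\qquad
\la A|\Lambda|B\ra=\lambda_3\,,
\ed
with $a_0=-\Lambda/16\pi$. An expectation value cannot exceed the largest eigenvalue.
In the state $(|A\ra+|B\ra)/\sqrt2$, assumption (iii) therefore gives
$2\lambda_1+2\lambda_2+\lambda_3\le8\pi$. Together with Eq.~(\ref{eq:lam}), this proves
Eq.~(\ref{eq:k1}).

Under the conditions stated for Eq.~(\ref{eq:k2}), $G$ is the charged component of the
doublet $H=(G,H^0)$ that carries the whole electroweak VEV. By $SU(2)_L$ invariance,
$V_4$ restricted to this doublet is $\lambda_1(H^\dagger H)^2$. Define the singlet and
triplet states
\be
|{\bf 1}\ra=\frac{|GG^*\ra+|H^0H^{0*}\ra}{\sqrt2}\,,\qquad
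|{\bf 3}\ra=\frac{|GG^*\ra-|H^0H^{0*}\ra}{\sqrt2}\,.
\ed
Both are orthogonal to $|B\ra$, and
\be
\la{\bf 1}|\Lambda|{\bf 1}\ra=6\lambda_1\,,\qquad
\la{\bf 1}|\Lambda|B\ra=\sqrt2\,\lambda_3-\la{\bf 3}|\Lambda|B\ra\,.
\ed
The vector $e'$ is a sum of a singlet part and a doublet part, the latter with squared
norm $r_D$. Only the doublet--doublet term of $|B\ra$ contains a triplet, and this term
has norm $r_D$. Since $\Lambda$ conserves weak isospin,
$|\la{\bf 3}|\Lambda|B\ra|\le8\pi r_D$. The expectation value in
$(|{\bf 1}\ra+|B\ra)/\sqrt2$ then gives
\be
3\lambda_1+2\lambda_2+\sqrt2\,\lambda_3\le8\pi(1+r_D)\,.
\ed
By Eq.~(\ref{eq:lam}) the left side is at least $\sqrt2\,\kappa$, which proves
Eq.~(\ref{eq:k2}).

\section{Formulation of the $W$--$W'$ box}\label{app:B}

We set the external momenta to zero. Each quark line joins a left-handed to a
right-handed vertex, so only the mass term of its propagator survives. In unitary
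gauge,
\be
i{\cal L}_{\rm eff}&=&\frac{g^2g_2'^2}{4}V^*_{ti}V_{tj}\int\!\frac{d^4k}{(2\pi)^4}
\sum_{a,b}\frac{U_am_aR_a^*}{k^2-m_a^2}\,\frac{U_b^*m_bR_b}{k^2-m_b^2}\non\\
&&\times\frac{g_{\nu\rho}-k_\nu k_\rho/m_W^2}{k^2-m_W^2}\;
\frac{g_{\sigma\tau}-k_\sigma k_\tau/m^2_{W'}}{k^2-m^2_{W'}}\,
(\bar d\gamma^\sigma\gamma^\nu P_Ld_j)(\bar d_i\gamma^\rho\gamma^\tau P_Rd)\,.
\ed
Since $\sigma^{\mu\nu}P_L\otimes\sigma_{\mu\nu}P_R=0$, we have
$\gamma^\sigma\gamma^\nu P_L\otimes\gamma_\nu\gamma_\sigma P_R=4P_L\otimes P_R$. After
angular averaging, the boson numerators and the Dirac structure reduce to
$P_L\otimes P_R$ times
\be
4-\frac{k^2}{m_W^2}-\frac{k^2}{m^2_{W'}}+\frac{k^4}{m_W^2m^2_{W'}}
=3+\frac{(k^2-m_W^2)(k^2-m^2_{W'})}{m_W^2m^2_{W'}}\,.
\ed
A Wick rotation with $x=-k^2$ replaces $\int d^4k/(2\pi)^4$ by
$(i/16\pi^2)\int x\,dx$. Comparison with Eq.~(\ref{eq:Leff}) then gives
Eq.~(\ref{eq:box}). At large $x$, $F\to m_{LR}/x$, so the integral converges exactly when
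$m_{LR}=0$.

In an $R_\xi$ gauge, each vector propagator is the unitary one plus a longitudinal
term with the same pole as the Goldstone propagator. A longitudinal vertex is
$\gamma\cdot k$ divided by the boson mass, and a Goldstone vertex is $m_a$ divided by
the boson mass. They give the same quark line, and their contributions cancel, except
when both bosons are Goldstones. In that case $m_a^3$ appears in place of $m_ak^2$.
Summed over quarks, the mismatch on one line is
\be
\sum_aU_a^*R_a\,\frac{m_a^3-m_ak^2}{k^2-m_a^2}=-m_{LR}\,,
\ed
and on the other line it is the complex conjugate. The box is therefore gauge
independent when $m_{LR}=0$.

\end{appendix}

\end{document}
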